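\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbb S}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}\newcommand{\eps}{\varepsilon}
\newcommand{\carl}[1]{[\![#1]\!]}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\var}{var}

\title{Extrapolation and Extension of\\ Vector valued Rearrangement Operators}
\author{Claude}
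\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_p$ be the norm of a rearrangement operator $T_{\tau,p}\otimes\Id_X$ on the
dyadic Hardy space $H^p_X$, and let $u$ and $v$ be the type and cotype indices of $X$.
We prove
\[
N_q\le A\,N_p^{\frac{1/q-1/v}{1/p-1/v}}\quad(0<q\le p<v),\qquad
N_q\le A\,N_p^{\frac{1/u-1/q}{1/u-1/p}}\quad(u<p\le q<\infty).
\]
The exponents are best possible for each individual $X$.

Boundedness also passes from one Banach space to another. If $N_{p_0}<\infty$ for a
single space that has neither type $p_0$ nor cotype $p_0$, then
$T_{\tau,p}\otimes\Id_E$ is an isomorphism of $H^p_E$ onto its range for every UMD space
$E$ and every $0<p<\infty$. The same is true if the scalar operator $T_{\tau,p_0}$ is an
isomorphism onto its range for one $p_0\ne2$. This proves a conjecture of Kamont and
M\"uller.
\end{abstract}

\section{Introduction}

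This paper describes how the norm of a rearrangement of the Haar system depends on the
exponent $p$ and on the Banach space of coefficients. An injective map $\tau$ of the
dyadic intervals, with inverse $\sigma$, defines the operators
\[
T_{\tau,p}:\ \frac{h_I}{|I|^{1/p}}\longmapsto\frac{h_{\tau(I)}}{|\tau(I)|^{1/p}},
\qquad 0<p<\infty .
\]
With the Hardy spaces of Section~\ref{prelim} we abbreviate
\[
N_p(\tau,X)=\|T_{\tau,p}\otimes\Id_X:H^p_X\to H^p_X\|.
\]
Let $u\le2\le v$ be the type and cotype indices of $X$. Our first result
(Theorem~\ref{law}) is the pair of estimates
\begin{align}
N_q(\tau,X)&\le A(p,q,v)\,N_p(\tau,X)^{\frac{1/q-1/v}{1/p-1/v}},
   && 0<q\le p<v,\label{down}\\
N_q(\tau,X)&\le A(p,q,u)\,N_p(\tau,X)^{\frac{1/u-1/q}{1/u-1/p}},
   && u<p\le q<\infty,\label{up}
\end{align}
whose exponents cannot be lowered for any $X$. Our second and main result
(Theorem~\ref{main}) identifies the rearrangements for which
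\begin{equation}\label{allumd}
N_p(\tau,E)\,N_p(\sigma,E)<\infty\quad\text{for all UMD spaces $E$ and all }0<p<\infty .
\end{equation}
They are exactly the scalar valued isomorphisms, that is, the rearrangements with
$N_1(\tau,\bR)N_1(\sigma,\bR)<\infty$. We compare these statements with earlier work.
Theorem numbers in \cite{GM,KM,M} refer to the arXiv versions.

\paragraph{The scalar case.}
Semenov \cite{Se} characterized the length preserving rearrangements that are bounded on
$L^p$. For general $\tau$, M\"uller \cite{M97} showed that $T_{\tau,1}$ is an isomorphism
precisely when $\tau$ and $\sigma$ both preserve the Carleson packing condition. The
scalar extrapolation law is due to Geiss, M\"uller and Pillwein \cite{GMP}, and Smela
\cite{Sm} gave a proof by maximal functions.

\paragraph{The vector valued case.}
Three results form our point of departure.
\begin{enumerate}
\item M\"uller \cite[Theorem 3]{M} proved, for every Banach space $X$,
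\[
N_q(\tau,X)^{q/(2-q)}\le A(p,q)\,N_p(\tau,X)^{p/(2-p)},\qquad 0<q\le p<2 .
\]
This is \eqref{down} with $2$ in place of $v$. Whenever $v>2$, estimate \eqref{down} has
a larger range and, for $q<p$, a strictly smaller exponent. For $u<p<v$, estimates
\eqref{down} and \eqref{up} lead from one exponent to all of $(0,\infty)$, with no
assumption on the inverse operator and no UMD assumption.

\item Geiss and M\"uller \cite[Theorem 5.8]{GM} proved that, for a fixed UMD space $E$,
an isomorphism on $L^{p_0}_E$, $p_0\ne2$, is an isomorphism on every $L^p_E$,
$1<p<\infty$. M\"uller \cite[Theorem 4]{M} deduced \eqref{allumd} for $1<p<\infty$ from
the hypothesis that $N_{p_0}(\tau,E)<\infty$ for \emph{all} UMD spaces $E$. In both
theorems the conclusion for a space $E$ rests on a hypothesis for that same space. In
Theorem~\ref{main} one test space suffices, for instance $\ell^{3/2}\oplus\ell^3$ when
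$p_0=2$, and we determine all spaces that can serve as test spaces.

\item Kamont and M\"uller \cite[Conjecture 1.1]{KM} conjectured that a length preserving
rearrangement which is an isomorphism on scalar $L^p$, $p\ne2$, is an isomorphism on
$L^p_E$ for every UMD space $E$. They confirmed this for rearrangements with a supporting
tree and for a class of shifts. We know of no earlier proof of the general case.
Theorem~\ref{main} proves the conjecture, and does so without the restriction on lengths.
\end{enumerate}

Section~\ref{extra} refines known methods: Maurey's factorization \cite{Ma} as used in
\cite{GM,M}, Smela's maximal function, and the test functions of \cite[Example 3.2]{GM}
and \cite[Proposition 5]{M}. The main new argument is in Section~\ref{extension}. From
\cite{KM} we take the idea of applying Stein's inequality to a third tree that is close
to both $\{I\}$ and $\{\tau(I)\}$. We find such a tree on the path space of a Markov
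chain. Two steps of its construction have analogues in other subjects: the random
selection of good intervals \cite{NTV}, and induction on a packing constant \cite{LM}.

\section{Preliminaries}\label{prelim}

Banach spaces are real and nonzero. Background material is in \cite{HNVW,M05}.

\paragraph{Dyadic intervals and Carleson constants.}
We write $\cD$ for the half-open dyadic subintervals of $[0,1)$ and $h_I$ for the
$L^\infty$ normalized Haar function on $I$. For $\cC\subseteq\cD$ put
\[
\cC^*=\bigcup_{I\in\cC}I,\qquad
\carl{\cC}=\sup_{I\in\cC}\frac1{|I|}\sum_{J\in\cC,\,J\subseteq I}|J| .
\]
If $\cC$ is finite and $\carl{\cC}\le\Lambda$, there are pairwise disjoint sets
\begin{equation}\label{sparse}
F_I\subseteq I,\qquad |F_I|=|I|/\Lambda,\qquad I\in\cC .
\end{equation}
They can be chosen one after another, beginning with the shortest intervals.

\paragraph{Rademacher averages, type and cotype.}
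For a finite family $(y_i)$ in $X$ and independent random signs $r_i$ let
\[
\Phi(y_i)=\Big(\mathbb E\Big\|\sum_i r_iy_i\Big\|^2\Big)^{1/2}.
\]
The contraction principle states that $\Phi(a_iy_i)\le\max|a_i|\,\Phi(y_i)$. In
particular, $\Phi$ does not increase when terms are omitted. For $0<p<\infty$, we say
that $X$ has type $p$ if $\Phi(y_i)\le C(\sum\|y_i\|^p)^{1/p}$ for all finite families,
and cotype $p$ if the reverse estimate holds. The index $u\in[1,2]$ is the supremum of
the types, and $v\in[2,\infty]$ is the infimum of the cotypes. By the Maurey--Pisier
theorem \cite{MP}, an infinite dimensional $X$ contains $2$-isomorphic copies of
$\ell^u_n$ and $\ell^v_n$ for all $n$. Hence there are unit vectors with
\begin{equation}\label{mp}
\Phi(y_1,\dots,y_n)\le2n^{1/v},\qquad \Phi(y'_1,\dots,y'_n)\ge\tfrac12n^{1/u}.
\end{equation}
If $\dim X<\infty$, then $u=v=2$ and \eqref{mp} holds with equal vectors.

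\paragraph{Hardy spaces.}
We identify a finitely supported family $x=(x_I)_{I\in\cD}$ in $X$ with
$\sum x_Ih_I/|I|^{1/p}$. Its square function and its $H^p_X$ (quasi-)norm are
\[
\bS_px(t)=\Phi\big(|I|^{-1/p}x_I:I\ni t\big),\qquad \|x\|_p=\|\bS_px\|_{L^p}.
\]
We also use the partial square functions
$s_p(x,I)=\Phi(|J|^{-1/p}x_J:J\supseteq I)$.

\paragraph{UMD spaces.}
See \cite[Section 4.2]{HNVW}. If $E$ is a UMD space and $1<p<\infty$, the norms of
$H^p_E$ and $L^p_E$ are equivalent on Haar polynomials. Moreover, there is
$\beta=\beta(E)$ with the following two properties. Haar multipliers with entries in
$\{0,\pm1\}$ have norm at most $\beta$ on $L^2_{E^*}$. For every finite filtration
$(\cF_n)$ on a finite measure space, the Stein--Bourgain inequality holds:
\begin{equation}\label{stein}
\int\Phi\big(\mathbb E(f_n|\cF_n)\big)^2\le\beta^2\int\Phi(f_n)^2,\qquad f_n\in L^2_E .
\end{equation}

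\paragraph{Rearrangements.}
A rearrangement is an injection $\tau:\cL\to\cD$, where
$\emptyset\ne\cL\subseteq\cD$. Thus $\sigma=\tau^{-1}$ is again a rearrangement. For $x$
supported in $\cL$, define $x^\tau$ by $x^\tau_{\tau(I)}=x_I$, with zero entries outside
$\tau(\cL)$. Then $N_p(\tau,X)$ is the supremum of $\|x^\tau\|_p/\|x\|_p$. The constant
called $C_1$ in \cite{M} is
\[
\kappa(\tau)=\sup_{\cC}\frac1{|\cC^*|}\int_0^1
\max_{I\in\cC}\frac{|I|}{|\tau(I)|}1_{\tau(I)}(t)\,dt ,
\]
where $\cC\subseteq\cL$ is finite and nonempty. Both $N_p$ and $\kappa$ are at least $1$.

\section{Extrapolation by Factorization, Type and Cotype}\label{extra}

In this section $N_p=N_p(\tau,X)$, and $A$ denotes constants that depend only on the
exponents. We first relate the norms $\|\cdot\|_p$ to each other. For finitely supported
weights $b_I\ge0$ put
\[
[b]=\int_0^1\max_I\frac{b_I}{|I|}1_I(t)\,dt .
\]
If $\rho=1/q-1/p>0$, the contraction principle and H\"older's inequality give
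\begin{equation}\label{holder}
\|b^\rho x\|_q\le[b]^\rho\|x\|_p .
\end{equation}
If $b$ is supported in $\cL$, we apply the definition of $\kappa(\tau)$ to
$\{I:b_I>\lambda|I|\}$ and integrate over $\lambda>0$. This gives
\begin{equation}\label{weights}
[b^\tau]\le\kappa(\tau)[b].
\end{equation}

Next let $z_1,\dots,z_n\in X$ be nonzero, $s_k=\Phi(z_1,\dots,z_k)$ and $\theta>0$. Then
\begin{equation}\label{chain}
A^{-1}s_n^\theta\le\Phi\big(s_k^{\theta-1}z_k:k\le n\big)\le As_n^\theta .
\end{equation}
Indeed, let $\Gamma_i=\{k:2^{-i-1}s_n<s_k\le2^{-i}s_n\}$ for $i\ge0$. On $\Gamma_i$ the
factor $s_k^{\theta-1}$ is comparable to $(2^{-i}s_n)^{\theta-1}$. The upper bound
follows by summing over $i$, since $\Phi(z_k:k\in\Gamma_i)\le2^{-i}s_n$. The lower bound
follows from $\Phi(z_k:k\in\Gamma_0)\ge s_n/2$.

Given $x$ and $p$, define the weight $b_I=|I|s_p(x,I)^p$ on the support of $x$. Apply
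\eqref{chain} with $\theta=p/q$ to the vectors $|I|^{-1/p}x_I$, $I\ni t$, listed by
decreasing length of $I$, and integrate. For \emph{every} $0<q<\infty$ we obtain
\begin{equation}\label{factor}
[b]=\|x\|_p^p,\qquad A^{-1}\|x\|_p^p\le\|b^{1/q-1/p}x\|_q^q\le A\|x\|_p^p .
\end{equation}

The first estimate of the next proposition is \cite[Theorem 2]{M} when $p\le2$.

\begin{prop}\label{twosided}
For $0<q<p<\infty$ and $\rho=1/q-1/p$,
\[
N_q\le A\,\kappa(\tau)^\rho N_p\qquad\text{and}\qquad N_p\le A\,\kappa(\sigma)^\rho N_q .
\]
\end{prop}

\begin{proof}
Let $\|y\|_q=1$. By \eqref{factor}, with $p$ and $q$ interchanged, $y=b^\rho x$ where
$[b]=1$ and $\|x\|_p\le A$. Then \eqref{holder} and \eqref{weights} give
$\|y^\tau\|_q\le[b^\tau]^\rho\|x^\tau\|_p\le A\kappa(\tau)^\rho N_p$.

Now let $\|x^\tau\|_p=1$, and let $b^\tau$ be the weight attached to $x^\tau$ in
\eqref{factor}. Then $[b]\le\kappa(\sigma)$ by \eqref{weights}, and
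\[
1\le A\|(b^\rho x)^\tau\|_q\le AN_q\|b^\rho x\|_q\le AN_q\,\kappa(\sigma)^\rho\|x\|_p .
\qedhere
\]
\end{proof}

The link between $\kappa$ and Carleson constants is known \cite{M97,M,Sm}. We include a
direct proof of the form that we need.

\begin{lemma}\label{carleson}
For finite $\cC\subseteq\cL$ we have $\carl{\cC}\le\kappa(\tau)\carl{\tau(\cC)}$. If
$\kappa(\tau)>M$, there is a finite $\cC\subseteq\cL$ with $\carl{\cC}>M$ and
$\carl{\tau(\cC)}\le2$.
\end{lemma}

\begin{proof}
Use \eqref{sparse} for $\tau(\cC)$ with $\Lambda=\carl{\tau(\cC)}$. For $I_0\in\cC$,
\[
\sum_{I\in\cC,\,I\subseteq I_0}|I|
=\Lambda\sum_{I\in\cC,\,I\subseteq I_0}\frac{|I|}{|\tau(I)|}|F_{\tau(I)}|
\le\Lambda\kappa(\tau)|I_0|.
\]

For the second assertion, choose $\cC_0$ for which the integral defining $\kappa(\tau)$
exceeds $M|\cC_0^*|$. Partition $\tau(\cC_0)^*$ into sets $F_J\subseteq J$,
$J\in\tau(\cC_0)$, such that on $F_J$ the maximum is attained by $\sigma(J)$. With
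$c_J=|F_J|/|J|$, the integral equals $\sum c_J|\sigma(J)|$. Put
$d_J=\sum_{J'\supseteq J}c_{J'}$, and for $0\le\theta<1$ let
\[
\cH_\theta=\{J\in\tau(\cC_0):(d_J-c_J,d_J]\text{ meets }\theta+\bZ\}.
\]
Along a chain of intervals these segments are adjacent. Hence, for $t\in J_0$, at most
$1+\sum_{J\subseteq J_0}c_J1_J(t)$ members $J$ of $\cH_\theta$ satisfy
$t\in J\subseteq J_0$. Integration over $J_0$ gives $\carl{\cH_\theta}\le2$. The set of
$\theta$ with $J\in\cH_\theta$ has measure $c_J$. Thus
$\sum_{J\in\cH_\theta}|\sigma(J)|>M|\cC_0^*|$ for some $\theta$, and we take
$\cC=\sigma(\cH_\theta)$.
\end{proof}

\begin{prop}\label{test}
Let $0<p<\infty$ and $y_1,\dots,y_n\in X$. Then
\begin{align*}
\kappa(\tau)>2n\quad&\text{implies}\quad
 \Big(\sum\|y_i\|^p\Big)^{1/p}\le AN_p\,\Phi(y_i),\\
\kappa(\sigma)>2n\quad&\text{implies}\quad
 \Phi(y_i)\le AN_p\Big(\sum\|y_i\|^p\Big)^{1/p}.
\end{align*}
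\end{prop}

\begin{proof}
If the support of $x$ has Carleson constant at most $2$, then
\begin{equation}\label{lp}
\tfrac12\sum\|x_I\|^p\le\|x\|_p^p\le A\sum\|x_I\|^p .
\end{equation}
To see this, use \eqref{sparse} with $\Lambda=2$ and put $\lambda_I=|I|^{-1/p}\|x_I\|$.
We have $\sum\lambda_I1_{F_I}\le\bS_px\le\sum\lambda_I1_I$. This gives the lower bound,
and also the upper bound when $p\le1$. For $p>1$ and $g\ge0$ with dyadic maximal function
$Mg$, we have $\int g\sum\lambda_I1_I\le2\int Mg\sum\lambda_I1_{F_I}$. The upper bound
follows from duality and Doob's inequality.

Suppose next that $\cC$ is finite and $\carl{\cC}>2n$. For $I\in\cC$ let $\cG_i(I)$ be
the $i$-th generation of $\cC$ below $I$, with $\cG_0(I)=\{I\}$. Some $I_0\in\cC$
satisfies $|\cG_n(I_0)^*|>|I_0|/2$. Otherwise $|\cG_{kn+i}(I)^*|\le2^{-k}|I|$ for all
$k,i\ge0$ and $I\in\cC$, which gives $\carl{\cC}\le2n$. Define
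$x_I=(|I|/|I_0|)^{1/p}y_i$ for $I\in\cG_i(I_0)$, $1\le i\le n$. Then
\[
\tfrac12\Phi(y_i)^p\le\|x\|_p^p\le\Phi(y_i)^p,\qquad
\tfrac12\sum\|y_i\|^p\le\sum\|x_I\|^p\le\sum\|y_i\|^p .
\]
If $\kappa(\tau)>2n$, take $\cC$ from Lemma~\ref{carleson}, apply \eqref{lp} to $x^\tau$,
and use $\|x^\tau\|_p\le N_p\|x\|_p$. If $\kappa(\sigma)>2n$, take $\cC$ from the same
lemma for $\sigma$, apply \eqref{lp} to $x^\sigma$, and use
$\|x\|_p\le N_p\|x^\sigma\|_p$.
\end{proof}

\begin{theorem}\label{law}
Estimates \eqref{down} and \eqref{up} hold for every Banach space $X$ and every
rearrangement. For any fixed $X,p,q$, neither estimate holds for all injections
$\tau:\cD\to\cD$ with a smaller exponent, even if the constant may depend on $X$.
\end{theorem}

\begin{proof}
Insert the vectors \eqref{mp} into Proposition~\ref{test}, with $n$ as large as
permitted. Since $N_p\ge1$, we obtain
\begin{equation}\label{lower}
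\kappa(\tau)^{1/p-1/v}\le AN_p\quad(p<v),\qquad
\kappa(\sigma)^{1/u-1/p}\le AN_p\quad(p>u).
\end{equation}
Substitution in Proposition~\ref{twosided} proves \eqref{down} and \eqref{up}.

For $n\in\mathbb N\cup\{\infty\}$ let $\cD^n=\{I:|I|>2^{-n}\}$. Choose a bijection
$\iota$ from $\cD^n$ onto a collection $\cA$ of pairwise disjoint dyadic intervals.
Using the affine images of intervals in the two halves of $[0,1)$, define
\[
\tau_n(I)=\begin{cases}\frac12+\frac12\iota(I),&I\in\cD^n,\\
\frac12I,&I\notin\cD^n,\end{cases}\qquad
\tau'_n(I)=\begin{cases}\frac12+\frac12\iota^{-1}(I),&I\in\cA,\\
\frac12I,&I\notin\cA.\end{cases}
\]
Let $c_n$ and $t_n$ be the cotype $p$ and type $p$ constants of $X$ computed with at most
$n$ vectors. Applying these inequalities at each point gives
\[
N_p(\tau_n,X)^p\le1+c_n^p,\qquad N_p(\tau'_n,X)^p\le1+t_n^p .
\]
For every $\eta>0$, H\"older's inequality gives $c_n=O(n^{1/p-1/v+\eta})$ if $p<v$, and
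$t_n=O(n^{1/u-1/p+\eta})$ if $p>u$. On the other hand, Lemma~\ref{carleson} gives
$\kappa(\tau_n)\ge n$ and $\kappa((\tau_n')^{-1})\ge n$. By \eqref{lower},
\[
AN_q(\tau_n,X)\ge n^{1/q-1/v}\quad(q<v),\qquad
AN_q(\tau'_n,X)\ge n^{1/u-1/q}\quad(q>u).
\]
Letting $n\to\infty$ proves that the exponents are optimal.
\end{proof}

\paragraph{Remark.}
If $X$ has cotype $p$, then $N_p(\tau_\infty,X)<\infty$, while
$N_q(\tau_\infty,X)=\infty$ for all $q<v$. If $X$ has type $p$, then
$N_p(\tau'_\infty,X)<\infty$, while $N_q(\tau'_\infty,X)=\infty$ for all $q>u$. Together
with Propositions~\ref{twosided} and~\ref{test}, this shows that boundedness on $H^p_X$
implies boundedness on all $H^q_X$, for every $\tau$, if and only if $X$ has neither type
$p$ nor cotype $p$.

\section{Extension by Stopping Times and Markov Chains}\label{extension}

So far the Banach space was fixed. We now allow it to vary.

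\begin{theorem}\label{main}
For an injection $\tau:\cD\to\cD$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is $C$ such that
$C^{-1}\carl{\cC}\le\carl{\tau(\cC)}\le C\carl{\cC}$ for all nonempty $\cC\subseteq\cD$.
\item[(b)] $N_{p_0}(\tau,\bR)N_{p_0}(\sigma,\bR)<\infty$ for some $0<p_0<\infty$,
$p_0\ne2$.
\item[(c)] $N_{p_0}(\tau,X)<\infty$ for some $1<p_0<\infty$ and some Banach space $X$
that has neither type $p_0$ nor cotype $p_0$.
\item[(d)] $N_p(\tau,E)N_p(\sigma,E)<\infty$ for every UMD space $E$ and every
$0<p<\infty$.
\end{enumerate}
If they hold and $K=\max\{\kappa(\tau),\kappa(\sigma)\}$, then
$N_p(\tau,E)\le C(p,K)\beta(E)^2$. In particular, $T_{\tau,p}\otimes\Id_E$ is then an
isomorphism onto its range in the norm of $L^p_E$, $1<p<\infty$.
\end{theorem}

The new implication is (a)$\Rightarrow$(d). We shall reduce it to the case in which all
lengths are changed by the same factor.

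\begin{prop}\label{core}
Let $\tau:\cL\to\cD$ be a rearrangement with $|I|=\gamma|\tau(I)|$ for all $I\in\cL$, and
let $\kappa(\tau),\kappa(\sigma)\le K$. Then $N_2(\tau,E)\le C(K)\beta(E)^2$ for every UMD
space $E$.
\end{prop}

Until the proof of Proposition~\ref{core} is complete we work under its hypotheses. We
may and do assume that $\cL$ is finite. The following notation treats domain and range
alike. Let $\mu_0$ be Lebesgue measure and $\mu_1=\gamma\mu_0$. Put $I^0=I$ and
$I^1=\tau(I)$, so that $\mu_j(I^j)=|I|$ for $j=0,1$. For $I\in\cL$ and
$\cS\subseteq\cL$ let
\begin{gather*}
Q_j(I)=\{J\in\cL:J^j\subseteq I^j\},\\
|\cS|_j=\mu_j\Big(\bigcup_{I\in\cS}I^j\Big),\qquad
\size(\cS)=\max\{|\cS|_0,|\cS|_1\}.
\end{gather*}
The bounds on $\kappa(\tau)$ and $\kappa(\sigma)$ say exactly that
\begin{equation}\label{semenov}
\size(\cS)\le K|\cS|_j,\qquad j=0,1 .
\end{equation}
We fix the constants
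\[
\delta=2^{-K^2},\qquad\eps=\frac{\delta}{6K^2},\qquad D=\frac{3K^3}{\delta\eps^3}.
\]

\paragraph{Cells.}
The level of $I$ is $\ell(I)=-\log_2|I|$. Fix $m\in\bZ$. Call two intervals $I,J\in\cL$
of level at least $m$ equivalent if, for both $j=0$ and $j=1$, the intervals $I^j$ and
$J^j$ lie in a common dyadic subinterval of $[0,\infty)$ of $\mu_j$-measure $2^{-m}$. The
equivalence classes are the \emph{cells of level $m$}. A cell is always taken together
with its level. For $m\le\ell(I)$, the cell of level $m$ containing $I$ is $H_m(I)$.

For some $m_0$, all of $\cL$ is a single cell of level $m_0$. If two cells meet, the one
of higher level is contained in the other. A cell of level at least $\ell(I)$ that meets
$Q_j(I)$ is contained in $Q_j(I)$.

If all members of $\cS$ have level at least $m$, then
\begin{equation}\label{width}
\sum_{H\text{ of level }m}|\cS\cap H|_j\le K^2|\cS|_j .
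\end{equation}
Indeed, split $\cS$ into parts $\cS_L$ according to the dyadic interval $L$ of
$\mu_{1-j}$-measure $2^{-m}$ that contains $I^{1-j}$. Different cells within one part
occupy disjoint intervals on side $j$. By \eqref{semenov}, the left side of \eqref{width}
therefore equals
$\sum_L|\cS_L|_j\le K\sum_L|\cS_L|_{1-j}=K|\cS|_{1-j}\le K^2|\cS|_j$.

\paragraph{Tree models.}
A \emph{model} consists of a finite set $\Omega$, a measure $P$ that is positive on every
point, a map $e:\Omega\to\cL$, and possibly empty families $\cT_I$, $I\in\cL$, of
nonempty subsets of $\Omega$. The members of each $\cT_I$ are pairwise disjoint, and any
two members of $\bigcup_I\cT_I$ are nested or disjoint. The \emph{strength} of the model
at $I$ is
\[
c_I=\sum_{G\in\cT_I}
\frac{P(G\cap\{e\in Q_0(I)\})\;P(G\cap\{e\in Q_1(I)\})}{P(G)} .
\]
The model has \emph{load} at most $\Lambda$ if $P(e\in\cS)\le\Lambda\size(\cS)$ for all
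$\cS\subseteq\cL$. A collection $\cM\subseteq\cL$ is \emph{$\Lambda$-supported} if there
is a model of load at most $\Lambda$ with $e(\Omega)\subseteq\cM$ and $c_I\ge|I|$ for all
$I\in\cM$.

Multiplying $P$ by a constant multiplies strengths and load by that constant. Under
disjoint unions of models, strengths and load bounds add. The empty collection is
$0$-supported, and $\{I\}$ is $1$-supported by a single point of mass $|I|$.

\begin{lemma}\label{analytic}
If $\cL$ is $\Lambda$-supported, then $N_2(\tau,E)\le K\Lambda\beta^2$.
\end{lemma}

\begin{proof}
For $z=(z_I)_{I\in\cL}$ in $E$ or $E^*$ put
$\|z\|_{(j)}^2=\int\Phi(z_I:t\in I^j)^2d\mu_j(t)$. For $z_I=|I|^{-1/2}x_I$ we have
$\|z\|_{(0)}=\|x\|_2$ and $\|z\|_{(1)}=\|x^\tau\|_2$.

If $t\in J^j$, then $\Phi(z_I:J\in Q_j(I))\le\Phi(z_I:t\in I^j)$. Apply the load bound
and \eqref{semenov} to the collection of those $J$ for which the left side exceeds
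$\lambda$. Integration in $\lambda$ yields
\begin{equation}\label{embed}
\int_\Omega\Phi\big(z_I:e\in Q_j(I)\big)^2dP\le K\Lambda\|z\|_{(j)}^2 .
\end{equation}
Put $g_I=\sum_{G\in\cT_I}1_G\,P(G\cap\{e\in Q_0(I)\})/P(G)$. List the pairs $(I,G)$ with
$G\in\cT_I$ as $(I_n,G_n)$, by decreasing cardinality of $G_n$. Then $G_n$ is an atom of
the algebra $\cF_n$ generated by $G_1,\dots,G_n$. Apply \eqref{stein} to
$f_n=z_{I_n}1_{G_n\cap\{e\in Q_0(I_n)\}}$. At each point of $\Omega$ every $I$ occurs at
most once, so \eqref{embed} gives
\[
\int_\Omega\Phi(g_Iz_I)^2dP\le\beta^2K\Lambda\|z\|_{(0)}^2 .
\]
For $z_I^*\in E^*$ we have
\[
\sum_Ic_I\langle z_I,z_I^*\rangle
=\int_\Omega\mathbb E\Big\langle\sum_Ir_Ig_Iz_I,\
 \sum_Ir_I1_{\{e\in Q_1(I)\}}z_I^*\Big\rangle dP .
\]
Use the Cauchy--Schwarz inequality and \eqref{embed} for $z^*$. Then replace $z_I$ by
$\pm(|I|/c_I)z_I$ and use the contraction principle. The result is
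\begin{equation}\label{bilinear}
\sum_I|I|\,|\langle z_I,z_I^*\rangle|\le\beta K\Lambda\|z\|_{(0)}\|z^*\|_{(1)} .
\end{equation}
Fix signs $\eps_I$, and choose $g$ of norm one in $L^2_{E^*}(\mu_1)$ that norms the step
function $f=\sum\eps_Iz_Ih_{\tau(I)}$. Its Haar coefficients
$z_I^*=|I|^{-1}\int gh_{\tau(I)}d\mu_1$ satisfy $\|z^*\|_{(1)}\le\beta$. By
\eqref{bilinear}, $\|f\|_{L^2_E(\mu_1)}\le\beta^2K\Lambda\|z\|_{(0)}$. It remains to
square and average over the signs.
\end{proof}

The task is now combinatorial. We first pass to collections whose chains never return to
a cell they have left. We then cut such a collection into blocks of smaller width, and
join models of the blocks by a Markov chain.

\paragraph{Random ordering.}
A collection $\cM\subseteq\cL$ is \emph{ordered} if it is equipped with measurable sets
$V_I^j\subseteq I^j$, for $I\in\cM$ and $j=0,1$, with these properties.
\begin{enumerate}
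\item[(O1)] $\mu_j(V_I^j)\ge\delta|I|$.
\item[(O2)] If $V_J^j\cap V_I^j\ne\emptyset$ and $\ell(J)\ge\ell(I)$, then
$V_J^j\subseteq V_I^j$. In this case we write $J\le_jI$.
\item[(O3)] If $J\le_jI'\le_jI$, every cell containing $I$ and $J$ contains $I'$.
\end{enumerate}
The relation $\le_j$ makes $\cM$ a forest, and $J\le_jI$ implies $J\in Q_j(I)$.
Subcollections of $\cM$ are ordered by the same sets.

\begin{lemma}\label{random}
There is a random ordered collection $\cM\subseteq\cL$ that contains each $I\in\cL$ with
probability at least $\delta^2$.
\end{lemma}

\begin{proof}
Fix $j$. A cell of level $m\ge m_0$ consists of at most one interval of level $m$
together with some cells of level $m+1$. Put that interval first, and let the subcells
follow in uniformly random order, independently for different cells. This defines a
linear order $\preceq$ on $\cL$ in which the members of every cell are consecutive. For
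$t\in I^j$ let $\cK(I,t)=\{J\in Q_j(I):t\in J^j\}$, and define
\[
V_I^j=\{t\in I^j:I\text{ is the first element of }\cK(I,t)\}.
\]

Suppose $t\in V_I^j\cap V_J^j$, $\ell(J)\ge\ell(I)$ and $t'\in V_J^j$. Then
$I\preceq J$ and $\cK(I,t')\subseteq\cK(I,t)\cup\cK(J,t')$, so $t'\in V_I^j$. This proves
(O2). Since $J\le_jI'\le_jI$ implies $I\preceq I'\preceq J$, we also have (O3).

Let $W(t)$ be the number of cells of level $\ell(I)$ that meet $\cK(I,t)$. By
\eqref{width} for $\cS=Q_j(I)$, the mean of $W$ over $I^j$ is at most $K^2$. For
$m_0\le m<\ell(I)$, let $n_m$ count the cells of level $m+1$ in
$H_m(I)\setminus H_{m+1}(I)$ that meet $\cK(I,t)$. Then $\sum n_m\le W(t)-1$, and
\[
\operatorname{Prob}(t\in V_I^j)=\prod_m(1+n_m)^{-1}\ge2^{1-W(t)} .
\]
By Jensen's inequality, the expectation of $\mu_j(V_I^j)/|I|$ is at least $2\delta$. This
ratio is at most $1$, so (O1) holds for $I$ with probability at least $\delta$. Use
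independent orders for $j=0$ and $j=1$, and let $\cM$ consist of the intervals that
satisfy (O1) for both.
\end{proof}

\paragraph{Stopping times.}
Let $\cM$ be ordered. For $\cS\subseteq\cM$ put $U_j(\cS)=\bigcup_{I\in\cS}V_I^j$.
Applying (O1) to the maximal intervals $I^j$ gives
\begin{equation}\label{union}
\delta|\cS|_j\le\mu_j(U_j(\cS))\le|\cS|_j .
\end{equation}
The \emph{widths} of $\cM$ are
\[
w_j(\cM)=\max_{I\in\cM}\frac1{\mu_j(V_I^j)}\sum_{H\text{ of level }\ell(I)}
\mu_j\big(U_j(\{J\in\cM\cap H:J\le_jI\})\big),
\]
with $w_j(\emptyset)=0$. They do not increase on passing to subcollections. For
$\cM\ne\emptyset$, \eqref{width} and (O1) give $1\le w_j(\cM)\le K^2/\delta$.

For $t\in U_j(\cM)$, let $\phi_j(t)$ be the interval $J\in\cM$ of highest level with
$t\in V_J^j$. Thus $\phi_j(t)\le_jI$ whenever $t\in V_I^j$. For a cell $H$ and $I\in\cM$
put
\[
\pi_j(H|I)=\frac{\mu_j\{t\in V_I^j:\phi_j(t)\in H\}}{\mu_j(V_I^j)} .
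\]
This is the probability that a chain passing through $I$ ends in $H$.

\begin{lemma}\label{blocks}
Let $\cM\ne\emptyset$ be ordered and fix $j\in\{0,1\}$. There are a partition of $\cM$
into blocks $\cB(R)\ni R$, $R\in\cE$, and cells $\widehat H_R$ of levels $a(R)$, such that
the following hold.
\begin{enumerate}
\item[(B1)] $\cB(R)\subseteq\widehat H_R$, and $\pi_j(\widehat H_R|I)\ge\eps$ for
$I\in\cB(R)$.
\item[(B2)] $w_j(\cB(R)\setminus\{R\})\le w_j(\cM)-\frac12$.
\item[(B3)] If all members of $\cS\subseteq\cM$ have level at least $m$, then
\[
\sum_{R\in\cE,\ a(R)<m}\size(\cS\cap\cB(R))\le D\size(\cS).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$ from $\mu,V,U,\phi,\pi$ and $\le$. For $R\in\cM$, let $a(R)$ be the
largest $a\le\ell(R)$ with $\pi(H_a(R)|R)\ge2\eps$, and put
$\widehat H_R=H_{a(R)}(R)$. We build the blocks from the top of the forest downwards. Each
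maximal element starts a block. If the parent of $I$ lies in $\cB(R)$, we add $I$ to
$\cB(R)$ provided that
\begin{equation}\label{stop}
I\in\widehat H_R,\qquad\pi(\widehat H_R|I)\ge\eps,\qquad
\pi(H_{\ell(R)}(I)|I)\le3\eps .
\end{equation}
Otherwise $I$ starts a new block. Let $\cE$ be the collection of intervals that start
blocks. Then (B1) is clear.

\emph{Proof of (B2).} Let $\cB'=\cB(R)\setminus\{R\}$ and $I\in\cB'$. For cells $H$ of
level $\ell(I)$ put
\begin{gather*}
U_H=U(\{J\in\cM\cap H:J\le I\}),\qquad U'_H=U(\{J\in\cB'\cap H:J\le I\}),\\
Y_H=\{t\in V_I:\phi(t)\in H\}.
\end{gather*}
The sets $Y_H$ partition $V_I$, and $U'_H\cup Y_H\subseteq U_H$. The set $U'_H$ is a
disjoint union of sets $V_J$ with $J\in\cB'\cap H$. For these $J$ we have
$H\subseteq H_{\ell(R)}(J)$, so \eqref{stop} gives
$\mu(U'_H\cap Y_H)\le3\eps\mu(U'_H)$. Hence
\[
\sum_H\mu(U_H)-\sum_H\mu(U'_H)\ge\mu(V_I)-3\eps\sum_H\mu(U'_H)
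\ge\Big(1-\frac{3\eps K^2}{\delta}\Big)\mu(V_I)=\frac{\mu(V_I)}2 .
\]

\emph{Proof of (B3).} Let $\cS'$ consist of all $J\in\cM$ with $J\le I$ for some
$I\in\cS$. Its members have level at least $m$, and $|\cS'|_j=|\cS|_j$. By
\eqref{semenov} and \eqref{union}, it suffices to prove
\begin{equation}\label{goal}
\sum_{R\in\cE,\ a(R)<m}\mu\big(U(\cS'\cap\cB(R))\big)\le3K^2\eps^{-3}|\cS|_j .
\end{equation}
If $J\le I$, $J\in\cB(R)$ and $I\in\cS'\setminus\cB(R)$, then $R\le I$, and so
$R\in\cS'$. Therefore the sets in \eqref{goal} with $R\notin\cS'$ are pairwise disjoint.
They contribute at most $|\cS|_j$.

To treat the other terms, fix a cell $H$ of level $m$ and put
$\cE_H=\cE\cap\cS'\cap H$. For $R\in\cE_H$, let $\cN(R)$ consist of those
$I\in\cE\cap H$ whose parent lies in $\cB(R)$. By (O3), these are exactly the maximal
elements of $\cE_H$ strictly below $R$. Hence the sets $Z_R=V_R\setminus U(\cN(R))$,
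$R\in\cE_H$, are pairwise disjoint. Define
\begin{align*}
\var(R)&=\int_{V_R}\big(1_{\{\phi\in H\}}-\pi(H|R)\big)^2d\mu,\\
d(R)&=\sum_{I\in\cN(R)}\mu(V_I)\big(\pi(H|I)-\pi(H|R)\big)^2 .
\end{align*}
Orthogonality gives $d(R)+\sum_{I\in\cN(R)}\var(I)\le\var(R)\le\mu(V_R)$. The first
inequality telescopes over $\cE_H$, and we obtain
\begin{equation}\label{energy}
\sum_{R\in\cE_H}d(R)\le|\cS'\cap H|_j,\qquad
\sum_{R\in\cE_H}\mu(Z_R)\le|\cS'\cap H|_j .
\end{equation}

Now let $R\in\cE_H$ and $a(R)<m$. Since $m\le\ell(R)$, we have $H\subseteq\widehat H_R$
and $\pi(H|R)<2\eps$. Each $I\in\cN(R)$ lies in $\widehat H_R$ and violates \eqref{stop}.
So either $\pi(\widehat H_R|I)<\eps$, or
$\pi(H|I)\ge\pi(H_{\ell(R)}(I)|I)>3\eps$. The sets $V_I$ of the second kind have total
measure at most $\eps^{-2}d(R)$. Consequently
\[
2\eps\mu(V_R)\le\pi(\widehat H_R|R)\mu(V_R)\le\mu(Z_R)+\eps\mu(V_R)+\eps^{-2}d(R).
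\]
By \eqref{energy}, the sum of $\mu(V_R)$ over these $R$ is at most
$2\eps^{-3}|\cS'\cap H|_j$. Since $U(\cB(R))=V_R$, summation over $H$ and \eqref{width}
give \eqref{goal}.
\end{proof}

\paragraph{Joining the models.}
In the next lemma, $\phi_j$ and $\pi_j$ again refer to the ordered collection $\cM$.

\begin{lemma}\label{glue}
Let $\cC_1,\dots,\cC_n$ be disjoint, nonempty, $\Lambda$-supported subcollections of
$\cM$, with union $\cC$. Let $\widehat H_i\supseteq\cC_i$ be cells of levels $a_i$.
Assume that
\begin{equation}\label{both}
\pi_j(\widehat H_i|I)\ge\eps\qquad(I\in\cC_i,\ j=0,1),
\end{equation}
and that, whenever all members of $\cS\subseteq\cM$ have level at least $m$,
\begin{equation}\label{queue}
\sum_{a_i<m}\size(\cS\cap\cC_i)\le D\size(\cS).
\end{equation}
Then there is a model with $e(\Omega)\subseteq\cM$, with load at most
$8KD\Lambda/(\eps\delta)$, and with $c_I\ge|I|$ for all $I\in\cC$.
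\end{lemma}

\begin{proof}
Let $(\Omega_i,P_i,e_i)$ be a model supporting $\cC_i$, and let $\cT_I$, $I\in\cC_i$, be
its families. Put $M_i=P_i(\Omega_i)$ and $\theta=\eps\delta/(2KD\Lambda)$. For
$I\in\cC_i$ write
\[
\nu(I)=P_i(e_i=I)\le\Lambda|I|,\qquad\alpha(I)=a_i\le\ell(I),\qquad
\widehat H(I)=\widehat H_i .
\]

\emph{Step 1: the transition sets.} Fix $j$. For $I\in\cC$ we choose
\[
F_I^j\subseteq\{t\in V_I^j:\phi_j(t)\in\widehat H(I)\},\qquad
\mu_j(F_I^j)=\theta\nu(I),
\]
disjoint from all $F_J^j$ with $J\in\cC\cap Q_j(I)$, $J\ne I$ and
$\alpha(J)\le\ell(I)$. This can be done in order of decreasing level. Indeed, by
\eqref{queue} with $m=\ell(I)+1$, the load bounds and \eqref{semenov}, the sum of
$\nu(J)$ over these $J$ is at most $\Lambda DK|I|$. By \eqref{both} and (O1), the set from
which we choose has measure at least $\eps\delta|I|\ge\theta\Lambda(DK+1)|I|$.

Fix $t$ and list the intervals $I$ with $t\in F_I^j$ as $I_1,I_2,\dots$, by increasing
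level. By construction $\alpha(I_{k+1})>\ell(I_k)\ge\alpha(I_k)$, and
$\phi_j(t)\in\widehat H(I_k)\cap Q_j(I_k)$ for every $k$. The nesting properties of cells
give
\begin{equation}\label{trap}
\widehat H(I_{k+1})\subseteq\widehat H(I_k)\cap Q_j(I_k).
\end{equation}

\emph{Step 2: the chain.} Its states are $1,\dots,n$. In state $i$, draw
$\omega\in\Omega_i$ with law $P_i/M_i$ and put $I=e_i(\omega)$. Choose $j\in\{0,1\}$ by a
fair coin, and choose $t$ uniformly in $F_I^j$. Then $I$ is a term $I_k$ of the list
belonging to $j$ and $t$. If $I_{k+1}$ exists, move to the state $i'$ with
$I_{k+1}\in\cC_{i'}$. Otherwise stop with output $\phi_j(t)$.

The level $a_i$ increases with each move, so no state is visited twice. By \eqref{trap}
and backward induction on $a_i$,
\begin{equation}\label{output}
\text{after the choices $i,\omega,j$, the output lies in }
\widehat H_i\cap Q_j(e_i(\omega)).
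\end{equation}

We choose the initial measure so that mass exactly $2\theta M_i$ passes through each
state $i$. If this holds for $i$, then for every $I\in\cC_i$ and each $j$ the point $t$
is distributed according to $\mu_j$ restricted to $F_I^j$. Suppose it holds for all $i$
with $a_i<a_{i'}$. A term of a list has at most one predecessor, so the mass arriving at
$i'$ is at most
\[
\sum_{j=0,1}\ \sum_{J\in\cC_{i'}}\mu_j(F_J^j)=2\theta M_{i'} .
\]
We let the missing mass start at $i'$. This defines the initial measure inductively.

Let $\Omega$ be the finite set of records
$(i_1,\omega_1,\dots,i_k,\omega_k,\text{output})$ of positive mass. Let $P$ be their mass
and $e$ the output. Each nonempty list has just one last term, so
\[
P(e\in\cS)\le\sum_{j=0,1}\mu_j\{\phi_j\in\cS\}\le2\size(\cS).
\]

\emph{Step 3: the tree.} Let $\xi=(i_1,\omega_1,\dots,i)$ be an initial segment of a
record, ending with a state $i$, and let $P(\xi)$ be the mass of the records that begin
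with it. For $I\in\cC_i$ and $G\in\cT_I$, let $G_\xi$ be the set of records that begin
with $(\xi,\omega)$ for some $\omega\in G$. The new family attached to $I$ consists of all
these sets. They are pairwise disjoint because $i$ is visited at most once. If $G_\xi$
meets $G'_{\xi'}$, then one of $\xi,\xi'$ extends the other. For $\xi=\xi'$ the two sets
are nested because $G$ and $G'$ are. If $\xi'$ is longer, then
$G'_{\xi'}\subseteq G_\xi$. Thus we have a model of load at most $2$.

We have $P(G_\xi)=P(\xi)P_i(G)/M_i$. If $e_i(\omega)\in Q_j(I)$ and the coin shows $j$,
then $e\in Q_j(I)$ by \eqref{output}. Hence
\[
P(G_\xi\cap\{e\in Q_j(I)\})\ge\frac{P(\xi)}{2M_i}\,P_i(G\cap\{e_i\in Q_j(I)\}),
\qquad j=0,1 .
\]
The masses $P(\xi)$ of the segments ending with $i$ add up to $2\theta M_i$. So the new
strength at $I$ is at least $\theta/2$ times the old one. Multiply $P$ by $2/\theta$.
\end{proof}

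\begin{proof}[Proof of Proposition~\ref{core}]
Put $C_0=32KD/(\eps\delta)$. We show by induction on $k\ge0$ that every ordered $\cM$
with $w_0(\cM)+w_1(\cM)\le k/2$ is $C_0^k$-supported. For $k=0$ the collection is empty.

Let $k\ge1$ and $\cM\ne\emptyset$. For $I\in\cM$, let $b_j(I)$ be the largest
$a\le\ell(I)$ with $\pi_j(H_a(I)|I)\ge\eps$. Then $\cM=\cM_0\cup\cM_1$, where
\[
\cM_j=\{I\in\cM:b_j(I)\le b_{1-j}(I)\}.
\]
Fix $j$, apply Lemma~\ref{blocks} to $\cM$, and consider the nonempty collections
$\cC_R=\cB(R)\cap\cM_j$. By (B2), the induction hypothesis applies to
$\cC_R\setminus\{R\}$. Hence $\cC_R$ is $2C_0^{k-1}$-supported. For $I\in\cC_R$, (B1)
gives $\widehat H_R=H_{a(R)}(I)$ and $a(R)\le b_j(I)\le b_{1-j}(I)$. This proves
\eqref{both}, and (B3) gives \eqref{queue}. Lemma~\ref{glue} yields a model with values in
$\cM$, with load at most $C_0^k/2$, and with $c_I\ge|I|$ on $\cM_j$. The disjoint union of
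the models for $j=0,1$ completes the induction.

Every ordered collection is therefore $C_0^k$-supported, where
$k=\lceil4K^2/\delta\rceil$. Take a model for each of the finitely many outcomes in
Lemma~\ref{random}, multiply it by the probability of that outcome, and form the disjoint
union. The result has load at most $C_0^k$ and strength at least $\delta^2|I|$ at every
$I\in\cL$. Thus $\cL$ is $\delta^{-2}C_0^k$-supported, and Lemma~\ref{analytic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{carleson}, (a) is equivalent to $K<\infty$. Proposition~\ref{test} shows
that (c) implies (a). The space $\bR$ fails cotype $p_0$ for $p_0<2$ and fails type $p_0$
for $p_0>2$. So the same proposition, applied to $\tau$ and to $\sigma$, shows that (b)
implies (a). Clearly (d) implies (b), and it implies (c) with $p_0=2$ and
$X=\ell^{3/2}\oplus\ell^3$.

Assume now that $K<\infty$ and that $E$ is a UMD space. For $k\in\bZ$ let
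$\cL_k=\{I:|I|=2^k|\tau(I)|\}$. Propositions~\ref{core} and~\ref{twosided} give
$M=C(K)\beta^2$ such that $\|x^\tau\|_1\le M\|x\|_1$ whenever $x$ is supported in a single
$\cL_k$. To add these estimates, observe that for finite $\cC$
\begin{equation}\label{ratios}
\sum_k|(\cC\cap\cL_k)^*|\le K\sum_k2^k|\tau(\cC\cap\cL_k)^*|
\le2K\int_0^1\max_{I\in\cC}\frac{|I|}{|\tau(I)|}1_{\tau(I)}\,dt\le2K^2|\cC^*| .
\end{equation}
The middle step holds because a finite sum of distinct powers of $2$ is at most twice its
largest term.

Given a finitely supported $x$, let $\cC_n$ consist of the intervals in its support with
$2^{n-1}<s_1(x,I)\le2^n$. The restriction of $x$ to any subcollection of $\cC_n$ has
square function at most $2^n$, and $\cC_n^*\subseteq\{\bS_1x>2^{n-1}\}$. By the triangle
inequality and \eqref{ratios},
\[
\|x^\tau\|_1\le M\sum_{n,k}2^n|(\cC_n\cap\cL_k)^*|
\le2K^2M\sum_n2^n|\{\bS_1x>2^{n-1}\}|\le8K^2M\|x\|_1 .
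\]
Proposition~\ref{twosided} now gives $N_p(\tau,E)\le C(p,K)\beta^2$ for all
$0<p<\infty$. The same argument applies to $\sigma$, and (d) follows.
\end{proof}

\paragraph{Remark.}
The condition on $X$ in (c) is necessary, by the remark after Theorem~\ref{law}. The
assertion about $L^p_E$ extends to no space outside the UMD class, by
\cite[Example 3.1]{GM}. Our bound for $C(p,K)$ is doubly exponential in $K^2$, and we make
no claim that this is the true order. Since our trees live on an auxiliary space, the
proof does not decide the stronger Conjecture~1.2 of \cite{KM}, which asks for a finite
partition of $\cD$ with supporting trees in $[0,1)$.

\end{document}
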